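# Kähler metrics outside a Cantor set

Claude

*Autonomous unpublished manuscript*

**Abstract.** By a theorem of Miyaoka, a compact complex manifold which is Kähler outside a finite set is Kähler. We determine what becomes of this statement for totally disconnected sets, and for compact subsets of Stein domains. Every compact complex $n$-fold turns out to be Kähler, and even Kobayashi hyperbolic, outside a Cantor set of Hausdorff dimension $2n-2$. The exceptional set for the Kähler property can be placed in a Stein domain exactly when the manifold carries a closed $(1,1)$-form with at least $n-1$ positive eigenvalues. This is the case for all surfaces.

**Résumé.** Toute variété complexe compacte de dimension $n$ est kählérienne, et même hyperbolique, hors d'un ensemble de Cantor de dimension $2n-2$. Elle est kählérienne hors d'un compact d'un ouvert de Stein si et seulement si elle porte une $(1,1)$-forme fermée ayant au moins $n-1$ valeurs propres positives. C'est le cas de toutes les surfaces.

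**Mathematics Subject Classification.** 32J27, 32D20, 32F10, 32Q45.

**Key words.** Kähler metric, Hartogs phenomenon, Cantor set, partial positivity, Stein neighborhood, Kobayashi hyperbolicity.

## 1. Main results

We fix once and for all a connected compact complex manifold $X$ of dimension $n\ge2$ and a hermitian metric $\omega$ on $X$, which is used to measure distances. Real $(1,1)$-forms are identified with hermitian forms on $T_X$, and are smooth unless otherwise stated. The following terminology will be convenient.

**(1.1) Definition.**

(i) *$X$ is Kähler outside a compact set $K$ if $X\smallsetminus K$ carries a Kähler metric.*

(ii) *A real $(1,1)$-form is $1$-positive if it has at least $n-1$ positive eigenvalues at every point.*

(iii) *A Stein Cantor set is a Cantor set possessing a fundamental system of Stein open neighborhoods.*

Condition (ii) is the strongest of the partial positivity conditions of Andreotti-Grauert [AG62] short of positivity itself. The basic result about (i) is Miyaoka's extension theorem.

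**(1.2) Theorem** ([Miy74], see also [HL83]). *If $X$ is Kähler outside a finite set, then $X$ is Kähler.*

One would like to know whether this reflects a Hartogs phenomenon for Kähler structures. Some restriction on $K$ is obviously needed, since $X$ is always Kähler outside the codimension one skeleton of a fine triangulation. There are two natural candidates: one can ask $K$ to be totally disconnected, or to be contained in a Stein open set. A Hartogs theorem for locally symmetric metrics has been obtained in [GZ21], but for Kähler metrics we have found no answer to either question in the literature. Our first result says that total disconnectedness imposes nothing at all on $X$.

**(1.3) Theorem.** *Every compact complex manifold is Kähler outside a Cantor set. More precisely, there are a Cantor set $K\subset X$ of Hausdorff dimension $2n-2$ and a continuous function $u$ on $X$, smooth on $X\smallsetminus K$, such that*

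(i) *$i\partial\bar\partial u>\omega$ on $X\smallsetminus K$;*

(ii) *the Kobayashi-Royden metric of $X\smallsetminus K$ is bounded below by a positive multiple of the norm of $\omega$, i.e. $X\smallsetminus K$ is hyperbolically embedded in $X$;*

(iii) *no Stein open subset of $X$ contains $K$.*

In particular, $K$ meets every compact curve and every nonconstant entire curve in $X$. For sets contained in a Stein domain there is an obstruction, and we can identify it exactly.

**(1.4) Theorem.** *The following properties are equivalent.*

(i) *$X$ carries a closed $1$-positive $(1,1)$-form.*

(ii) *$X$ is Kähler outside a compact subset of some Stein open set.*

(iii) *$X$ is Kähler outside a Stein Cantor set of Hausdorff dimension at most $2n-2$.*

**(1.5) Corollary.** *Every compact complex surface is Kähler outside a Stein Cantor set. The same holds for the classical Hopf manifolds and the Calabi-Eckmann manifolds. It fails for the product of two classical Hopf surfaces.*

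The existence statements are derived from the following result, in which the forms need not be closed.

**(1.6) Theorem.** *Let $\gamma$ be a real $(1,1)$-form on $X$ and let $\varepsilon>0$. There are a Cantor set $K$ of Hausdorff dimension at most $2n-2$ and a continuous function $u:X\to[0,\varepsilon]$, smooth on $X\smallsetminus K$, such that*
$$\gamma+i\partial\bar\partial u>0\quad\text{on }X\smallsetminus K.$$
*If $\gamma$ is $1$-positive, $K$ can be taken to be a Stein Cantor set.*

The exponent $2n-2$ cannot be lowered for metrics of this shape.

**(1.7) Proposition.** *Let $K$ be a compact set of zero $(2n-2)$-dimensional Hausdorff measure. Then $X\smallsetminus K$ carries no strictly plurisubharmonic function. Assume moreover that $K$ is totally disconnected or contained in a Stein open set. If $X\smallsetminus K$ has a Kähler form $\theta+i\partial\bar\partial u$, where $\theta$ is a closed $(1,1)$-form on $X$ and $u\in C^\infty(X\smallsetminus K)$, then $X$ is Kähler.*

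Four ideas enter the proof of Theorem 1.6:

(a) positivity is added one direction at a time by a rapidly oscillating potential, as in Nash's construction of isometric embeddings [Nas54];

(b) the oscillating profile is the square of a Green function, which confines the loss of positivity to exponentially thin tubes around small pieces of hypersurfaces;

(c) a counting argument makes all tubes following a given field of hyperplanes disjoint, even when that field is not integrable;

(d) the process is repeated near the tubes.

Prescribing derivatives outside a small set is the theme of Alberti's Lusin type theorem [Alb91]. Tosatti [Tos26] has recently concentrated the positive mass of a Kähler class on a closed null set, whereas here it is the negative part which is concentrated. Theorem 1.3 (iii) is in the spirit of the Cantor sets with large polynomial hulls found by Vitushkin [Vit73] and Jöricke [Jör06].

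**(1.8) Remark.** Theorem 1.6 and Lemma 4.1 below give a geometric meaning to Andreotti-Grauert positivity. A line bundle $L$ has a smooth metric with $1$-positive curvature if and only if it has a continuous metric which is smooth and positively curved outside a Stein Cantor set. On a surface, by [Yan19], this happens if and only if $L^{-1}$ is not pseudoeffective. For existence theorems for sections of line bundles which are positive on a concave domain, under additional conditions at the boundary, we refer to [Mar04] and [LMW25].

## 2. Construction of disjoint tubes

If $\alpha$ is a $(1,0)$-form, we write $|\alpha|^2$ for the semipositive form $i\alpha\wedge\bar\alpha$. The reason for taking squares is the following identity, whose last term involves no derivative of $\psi$.

**(2.1) Lemma.** *Let $f$ be holomorphic and let $\beta$ be real and smooth on an open subset of $X$. Let $\psi(\zeta)$ be a smooth real function on $\mathbb C$, let $h>0$ and $c\in\mathbb C$, and put $g=h\beta\,\psi(f/h-c)$. Then*
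$$\tfrac12\,i\partial\bar\partial(g^2)=\beta^2\psi\,\psi_{\zeta\bar\zeta}\,|df|^2+|\partial g+h\psi\,\partial\beta|^2+h^2\psi^2\big(\beta\,i\partial\bar\partial\beta-3|\partial\beta|^2\big),$$
*where $\psi$ and its derivatives are evaluated at $f/h-c$.*

*Proof.* We have $\partial g=h\psi\,\partial\beta+\beta\psi_\zeta\,df$ and, as hermitian forms,
$$g\,i\partial\bar\partial g=\beta^2\psi\,\psi_{\zeta\bar\zeta}\,|df|^2+2h\psi\operatorname{Re}\big(\overline{\partial\beta}\cdot\beta\psi_\zeta\,df\big)+h^2\psi^2\beta\,i\partial\bar\partial\beta .$$
Substituting $\beta\psi_\zeta\,df=\partial g-h\psi\,\partial\beta$, the middle term becomes
$$2h\psi\operatorname{Re}(\overline{\partial\beta}\cdot\partial g)-2h^2\psi^2|\partial\beta|^2.$$
It remains to add $|\partial g|^2$ and to complete the square. $\square$

For $0<\varepsilon<1$, let us call a compact set $T\subset X$ *$\varepsilon$-thin* if

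- it is a finite disjoint union of compact *pieces* of diameter $<\varepsilon$, and
- it is covered by finitely many open balls whose radii $\rho_k$ satisfy $\sum\rho_k^{\,2n-2+\varepsilon}<\varepsilon$.

A subset of $X$ is said to be *convex* if it is convex in some holomorphic chart.

**(2.2) Proposition.** *Let $S$ be a compact subset of an open set $W\subset X$, and let $H\subset T_W$ be a smooth field of complex hyperplanes. Denote by $q(\xi)$ the squared norm of the orthogonal projection of $\xi$ on $H^\perp$. For all $A>0$ and $0<\varepsilon<1$, there are a function $w\in C^\infty_c(W)$ with $0\le w\le\varepsilon$ and an $\varepsilon$-thin set $T\subset W$ with convex pieces, such that*

(i) *$i\partial\bar\partial w\ge-\varepsilon\omega$ on $X\smallsetminus T$;*

(ii) *$i\partial\bar\partial w\ge Aq-\varepsilon\omega$ on $S\smallsetminus T$;*

(iii) *at each point of $T$ there is a complex tangent hyperplane on which $q\le\varepsilon\omega$ and $i\partial\bar\partial w\ge-\varepsilon\omega$.*

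*Proof.* The construction depends on a length $\ell>0$, which is taken as small as needed. The letter $C$ stands for constants independent of $\ell$. We set
$$h=\ell^{5/4},\qquad r=\exp(-\ell^{-1/8}).\tag{2.3}$$
The tubes will have length of order $\ell$, spacing $h$ and radius $hr$.

*The profile.* Let $G$ be the Green function of the torus $\mathbb C/\mathbb Z[i]$, defined by $G_{\zeta\bar\zeta}=1-\delta_0$. Near $0$ it differs from $-\frac1\pi\log|\zeta|^2$ by a smooth function, so we can normalize it to have $G\ge1$. Let $\psi$ be the convolution of $G$ with a standard mollifier supported in the disc of radius $r$. This is a smooth periodic function on $\mathbb C$ satisfying
$$1\le\psi\le C\log(1/r)=C\ell^{-1/8},\qquad \psi_{\zeta\bar\zeta}=1\ \text{ wherever }\operatorname{dist}(\zeta,\mathbb Z[i])>r.\tag{2.4}$$

*The tubes.* Choose a maximal $\ell$-separated family $a_1,\dots,a_J$ in $S$; we have $J\le C\ell^{-2n}$. For each $j$, take holomorphic coordinates $z^j=(f_j,z'_j)\in\mathbb C\times\mathbb C^{n-1}$ which are centered and orthonormal at $a_j$, with $H_{a_j}=\ker df_j$. We obtain them from a fixed finite atlas by affine changes of coordinates. They are therefore defined on balls of a fixed radius, with uniform bounds on all derivatives.

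The balls $B_j=\{|z^j|\le6\ell\}$ lie in $W$, and each of them meets at most $C$ others. Since $H$ is smooth,
$$|df_j|^2=q+O(\ell)\,\omega,\qquad \operatorname{angle}(\ker df_j,H)=O(\ell)\qquad\text{on }B_j.\tag{2.5}$$
Given $c_j\in\mathbb C$, we define the tubes of index $j$ to be the convex compact sets
$$T_{j,p}=\big\{|f_j-p|\le hr,\ |z'_j|\le3\ell\big\}\subset B_j,\qquad p\in h(c_j+\mathbb Z[i]),\quad |p|\le4\ell .$$
There are at most $C(\ell/h)^2$ of them, and they are pairwise disjoint because $r<1/2$.

We claim that the $c_j$ can be chosen so that all tubes, of all indices, are disjoint. Assume that $c_1,\dots,c_{j-1}$ have been chosen, and consider a tube $T_{k,p}$ with $k<j$ and $B_k\cap B_j\neq\emptyset$. The estimates (2.5) for $f_j$ hold also on $B_k$, so the derivatives of $f_j$ along the fibers of $f_k$ are $O(\ell)$ there. Hence
$$\operatorname{diam}f_j(T_{k,p})\le C(\ell^2+hr)\le C\ell^2 .$$
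If a tube of index $j$ meets $T_{k,p}$, then $h(c_j+\mathbb Z[i])$ has a point within distance $hr$ of $f_j(T_{k,p})$. This confines $c_j$ to a subset of $\mathbb C/\mathbb Z[i]$ of area at most $C(\ell^2/h)^2$. Only $C(\ell/h)^2$ tubes $T_{k,p}$ have to be considered, so the forbidden values of $c_j$ have total area at most
$$C\,\ell^6/h^4=C\ell<1 .$$
An admissible $c_j$ therefore exists, and the claim follows by induction.

Let $T$ be the union of all tubes. Each of them has diameter $O(\ell)$ and is covered by $C(\ell/hr)^{2n-2}$ open balls of radius $hr$. For this covering of $T$,
$$\sum\rho_k^{\,2n-2+\varepsilon}\le C\,\ell^{-2n}\,(\ell/h)^2\,\ell^{2n-2}\,(hr)^{\varepsilon}.$$
The right hand side tends to $0$ with $\ell$ by (2.3). Thus $T$ is $\varepsilon$-thin for small $\ell$.

*The potential.* Fix a smooth function $\chi:\mathbb R\to[0,1]$ equal to $1$ on $(-\infty,2]$ and to $0$ on $[3,+\infty)$, and put
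$$\beta_j=\chi(|z^j|/\ell),\qquad g_j=h\beta_j\,\psi(f_j/h-c_j),\qquad w=A\sum_j g_j^2 .$$
Then $w\in C_c^\infty(W)$ and $0\le w\le CAh^2\ell^{-1/4}\le\varepsilon$. Derivatives of $\beta_j$ of order $m$ are $O(\ell^{-m})$. Consequently, the last term in Lemma 2.1 is $O(h^2\ell^{-1/4}\ell^{-2})=O(\ell^{1/4})$, and we get
$$i\partial\bar\partial(g_j^2)\ge2\beta_j^2\,\psi\,\psi_{\zeta\bar\zeta}\,|df_j|^2-C\ell^{1/4}\omega\qquad\text{on }B_j.\tag{2.6}$$

If a point of $\operatorname{Supp}\beta_j$ lies in no tube of index $j$, then $f_j/h-c_j$ is at distance $>r$ from $\mathbb Z[i]$, so $\psi\,\psi_{\zeta\bar\zeta}\ge1$ there by (2.4). As the $B_j$ have bounded overlap, we find
$$i\partial\bar\partial w\ge2A\sum_j\beta_j^2\,|df_j|^2-CA\ell^{1/4}\omega\qquad\text{on }X\smallsetminus T.$$
This gives (i). By maximality of the family $(a_j)$, some $\beta_j$ equals $1$ at any given point of $S$, so (ii) follows from (2.5).

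Finally, a point of $T_{j,p}$ lies in no tube of index $k\ne j$. At such a point, (2.6) shows that $i\partial\bar\partial w\ge-CA\ell^{1/4}\omega$ on the hyperplane $\ker df_j$. On this hyperplane we have $q\le C\ell\,\omega$ by (2.5), whence (iii). $\square$

## 3. Proof of positivity outside a Cantor set

For a real $(1,1)$-form $\gamma$, let $S(\gamma)$ be the compact set of points where $\gamma$ is not positive definite. We first show that this set can be made thin.

**(3.1) Lemma.** *Let $W$ be an open neighborhood of $S(\gamma)$ and let $0<\varepsilon<1$. There are $w\in C_c^\infty(W)$ with $0\le w\le\varepsilon$ and an $\varepsilon$-thin set $T\subset W$ such that $S(\gamma+i\partial\bar\partial w)\subset T$. If $\gamma$ is $1$-positive, one can achieve in addition that the pieces of $T$ are convex and that $\gamma+i\partial\bar\partial w$ is $1$-positive.*

*Proof.* Assume first that $\gamma$ is $1$-positive, with eigenvalues $\lambda_1\le\dots\le\lambda_n$ relative to $\omega$. On $S(\gamma)$ we have $\lambda_1\le0<\lambda_2$, so after shrinking $W$ we may assume $\lambda_1<\lambda_2$ on $W$. The orthogonal complement $H$ of the $\lambda_1$-eigenline is then a smooth field of hyperplanes, and $\gamma+Aq$ has eigenvalues $\lambda_1+A,\lambda_2,\dots,\lambda_n$.

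Let $S\subset W$ be a compact neighborhood of $S(\gamma)$. There are constants $A,c>0$ such that
$$\gamma+Aq\ge c\,\omega\ \text{ on }W,\qquad \gamma\ge c\,\omega\ \text{ on }X\smallsetminus S .$$
Apply Proposition 2.2 with a number $\varepsilon'\le\varepsilon$ such that $(A+1)\varepsilon'<c$. By 2.2 (i) and (ii), $\gamma+i\partial\bar\partial w$ is positive outside $T$. At a point of $T$, it is at least $(c-(A+1)\varepsilon')\omega>0$ on the hyperplane given by 2.2 (iii). It is therefore still $1$-positive.

Let now $\gamma$ be arbitrary. Take again a compact neighborhood $S\subset W$ of $S(\gamma)$, and $0<c\le1$ with $\gamma\ge c\,\omega$ on $X\smallsetminus S$. Cover $S$ by finitely many compact sets $S_m$, each contained in a coordinate open set $W_m\subset W$. Let $q_{m,1},\dots,q_{m,n}$ be the forms attached to the coordinate hyperplane fields on $W_m$. Their sum is positive definite, so there is $A$ such that
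$$\gamma+A\sum_{1\le s\le n}q_{m,s}\ge\omega\qquad\text{on }S_m,\text{ for every }m .$$
Number the pairs $(m,s)$ by $\nu=1,\dots,N$, and apply Proposition 2.2 to each of them in turn, with parameters $\varepsilon_\nu<\min(\varepsilon,c)/N$. This produces functions $w_\nu$ and sets $T_\nu$. For $w=\sum w_\nu$, properties 2.2 (i) and (ii) show that $\gamma+i\partial\bar\partial w>0$ outside $T=\bigcup T_\nu$. The union of the coverings of the $T_\nu$ satisfies $\sum\rho_k^{\,2n-2+\varepsilon}<\varepsilon$.

The sets $T_\nu$ may meet each other, and we still have to split $T$ into small pieces. Suppose that $T_1\cup\dots\cup T_{\nu-1}$ is a disjoint union of compact sets $P_1,\dots,P_t$ of diameter $<\varepsilon$. We choose $\varepsilon_\nu$ smaller than their mutual distances, and such that $\operatorname{diam}P_k+2\varepsilon_\nu<\varepsilon$ for all $k$. Then a piece of $T_\nu$ meets at most one $P_k$. Attach it to this $P_k$ if there is one, and keep it as a separate piece otherwise. Since the pieces of $T_\nu$ are disjoint, we obtain a finite partition of $T_1\cup\dots\cup T_\nu$ into compact sets of diameter $<\varepsilon$. By induction, $T$ is $\varepsilon$-thin. $\square$

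*Proof of Theorem 1.6.* We may assume $\varepsilon<\min(1,\operatorname{diam}X)$, and we put $\varepsilon_k=2^{-k-1}\varepsilon$. We construct forms $\gamma_k$ and open sets $W_k\supset S(\gamma_k)$, each $W_k$ being a finite disjoint union of nonempty open sets which we call its cells. We start with $\gamma_0=\gamma$ and the single cell $W_0=X$.

Lemma 3.1, applied to $\gamma_k$, $W_k$ and $\varepsilon_k$, gives a function $w_k$ and an $\varepsilon_k$-thin set $T_k\subset W_k$. Put $\gamma_{k+1}=\gamma_k+i\partial\bar\partial w_k$. By intersecting the pieces of $T_k$ with the cells of $W_k$, we may assume that each piece lies in one cell. The intersection of $T_k$ with a cell is compact, and $X$ is connected, so $T_k$ fills no cell. We can thus add to $T_k$ two new one-point pieces in every cell, keeping it $\varepsilon_k$-thin.

The cells of $W_{k+1}$ are taken to be pairwise disjoint open neighborhoods of the pieces of $T_k$. We choose them so small that they have diameter $<\varepsilon_k$, are relatively compact in the corresponding cells of $W_k$, and lie in the union of the balls covering $T_k$. Now set
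$$K=\bigcap_kW_k=\bigcap_k\overline{W_k},\qquad u=\sum_kw_k .$$

The series converges uniformly and $0\le u\le\varepsilon$. On $X\smallsetminus\overline{W_{k+1}}$ it reduces to $w_0+\dots+w_k$, so $u$ is smooth there and $\gamma+i\partial\bar\partial u=\gamma_{k+1}>0$. These open sets exhaust $X\smallsetminus K$.

The diameters of the cells tend to $0$, and each cell contains at least two cells of the next generation. Hence $K$ is a Cantor set. If $d>2n-2$ and $k$ is large, $K$ is covered by balls with $\sum\rho_j^{\,d}<\varepsilon_k$, so its Hausdorff dimension is at most $2n-2$.

When $\gamma$ is $1$-positive, so are all the $\gamma_k$, and all pieces are convex. We can then take convex cells for $k\ge1$. The $W_k$ are Stein, and they form a fundamental system of neighborhoods of $K$. $\square$

## 4. The obstruction for compact subsets of Stein domains

The converse to the last assertion of Theorem 1.6 rests on an elementary cut-off argument.

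**(4.1) Lemma.** *Let $\gamma$ be a real $(1,1)$-form on $X$ which is positive outside a compact subset $K$ of a Stein open set $U$. Then $\gamma+i\partial\bar\partial v$ is $1$-positive for some $v\in C^\infty(X)$.*

*Proof.* Let $\rho$ be a smooth strictly plurisubharmonic exhaustion of $U$ with $\rho<0$ on $K$. Take a smooth nondecreasing function $\chi$ such that $\chi(t)=t$ for $t\le0$ and $\chi$ is constant for $t\ge1$. The function $v=A\,\chi(\rho)$ extends by a constant to $X$. For $A$ large, $\gamma+i\partial\bar\partial v$ is positive on the compact set $\{\rho\le0\}$. On the rest of $U$ it equals
$$\gamma+A\chi'(\rho)\,i\partial\bar\partial\rho+A\chi''(\rho)\,|\partial\rho|^2,$$
which is positive on $\ker\partial\rho$. Outside $U$ it equals $\gamma$. $\square$

A Kähler form on $X\smallsetminus K$ is not given in a cohomology class of $X$. The next lemma removes this difficulty when $n\ge 3$.

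**(4.2) Lemma.** *Assume $n\ge3$. Let $K$ be a compact subset of a Stein open set $U$, and let $\theta$ be a closed real $(1,1)$-form on $X\smallsetminus K$. Then $\theta$ agrees, outside a compact subset of $U$, with a closed real $(1,1)$-form on $X$.*

*Proof.* By Serre duality [Ser55], the Dolbeault groups with compact supports $H^{p,q}_c(U)$ vanish for $q<n$. The forms $b$, $c$, $e$ below all have compact support in $U$.

Let $\theta_0=(1-\chi)\theta$, where $\chi\in C_c^\infty(U)$ equals $1$ near $K$. Since $H_c^{1,2}(U)=0$, we can write $\bar\partial\theta_0=\bar\partial b$ with $b$ of type $(1,1)$. Put $\theta_1=\theta_0-b$. Then $\partial\theta_1$ is $\bar\partial$-closed with compact support in $U$. Since $H_c^{2,1}(U)=0$, we have $\partial\theta_1=\bar\partial c$ with $c$ of type $(2,0)$. The form $\partial c$ is holomorphic with compact support in $U$, hence zero.

Thus $\Theta=\operatorname{Re}(\theta_1-c)$ is a closed real $2$-form on $X$, equal to $\theta$ outside a compact subset of $U$. Since $H_c^{0,2}(U)=0$, its $(0,2)$-component can be written $\bar\partial e$ with $e$ of type $(0,1)$. The form $\Theta-d(e+\bar e)$ has the required properties. $\square$

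On surfaces, $1$-positivity only requires a positive trace. Prescribing the trace by means of a Laplace equation is the device used for line bundles in [Dem11] and [Yan19]. We need the following standard variant, in which the class is not fixed in advance.

**(4.3) Lemma.** *Every compact complex surface carries a closed $1$-positive $(1,1)$-form.*

*Proof.* The form $\omega$ is self-dual for the underlying Riemannian metric, and the Hodge Laplacian commutes with $*$. We can therefore write $\omega=\sigma+\Delta\eta$ with $\sigma$ and $\eta$ self-dual and $\sigma$ harmonic. For self-dual $\eta$ one has $\Delta\eta=(1+*)\,dd^*\eta$. Hence the closed form $\theta=\sigma+2\,dd^*\eta$ has self-dual part $\omega$. Anti-self-dual forms are primitive of type $(1,1)$, so $\theta$ is of type $(1,1)$ and $\theta\wedge\omega=\omega^2>0$. In particular $\theta$ has a positive eigenvalue at every point. $\square$

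*Proof of Theorem 1.4.* Theorem 1.6 gives (i) $\Rightarrow$ (iii), and (iii) $\Rightarrow$ (ii) is trivial. The implication (ii) $\Rightarrow$ (i) follows from Lemmas 4.2 and 4.1 when $n\ge3$. When $n=2$, property (i) always holds by Lemma 4.3. $\square$

*Proof of Corollary 1.5.* Surfaces are covered by Lemma 4.3. The classical Hopf manifolds $(\mathbb C^n\smallsetminus\{0\})/(z\sim2z)$ and the Calabi-Eckmann manifolds are elliptic fiber bundles over Kähler manifolds, and the pull-back of a Kähler form from the base is $1$-positive.

Let now $X$ be the product of two classical Hopf surfaces, with coordinates $z$ and $z'$ on the factors. Each factor is diffeomorphic to $S^1\times S^3$, so $H^2(X,\mathbb R)$ is generated by the class of $\kappa=d\log|z|\wedge d\log|z'|$. On the complex torus $Y=\{z_2=z'_2=0\}$, the form $\kappa$ is translation invariant and has a nonzero $(2,0)$-component. Its class on $Y$ is therefore not of type $(1,1)$, and it follows that every closed real $(1,1)$-form $\theta$ on $X$ is exact.

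The $\partial\bar\partial$-lemma on $Y$ then gives $\theta_{|Y}=i\partial\bar\partial\varphi$. At a maximum of $\varphi$, the form $\theta$ is seminegative on a complex $2$-plane. Thus 1.4 (i) fails. $\square$

## 5. Optimality of the dimension and hyperbolicity

*Proof of Proposition 1.7.* We use Shiffman's theorem [Shi72]: a plurisubharmonic function defined outside a closed set of zero $(2n-2)$-dimensional Hausdorff measure extends plurisubharmonically across that set. As $X$ is compact, every plurisubharmonic function on $X\smallsetminus K$ is therefore constant. This is the first assertion.

For the second one, apply the same theorem to the sum of $u$ and a local potential of $\theta$. The given Kähler form extends to a closed positive current $R$ on $X$. Under either hypothesis on $K$, there is a smooth strictly plurisubharmonic function $\rho$ near $K$; in the totally disconnected case, split $K$ into finitely many disjoint compact sets lying in charts. If $\chi$ is a cut-off function equal to $1$ near $K$ and $\delta>0$ is small, then
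$$R'=R+\delta\,i\partial\bar\partial(\chi\rho)\ge\delta'\omega\qquad\text{for some }\delta'>0 .$$

By Demailly's regularization theorem [Dem92], there is a closed current $R''\ge\frac12\delta'\omega$ which is smooth outside an analytic set $Z$, where $Z$ consists of points at which $R'$ has positive Lelong number. We have $Z\subset K$. Since $\rho$ is strictly plurisubharmonic near the compact analytic set $Z$, this set is finite. Theorem 1.2 shows that $X$ is Kähler. $\square$

*Proof of Theorem 1.3.* Apply Theorem 1.6 with $\gamma=-\omega$ and $\varepsilon=1$. We obtain $K$ and a function $u$ with $0\le u\le1$ satisfying (i). By the first assertion of Proposition 1.7, the dimension of $K$ is exactly $2n-2$.

For (ii) we follow Sibony's argument [Sib81]. At each $x\in X$, take coordinates $z$ centered and orthonormal at $x$, defined on a ball of fixed radius $r_0$ and with uniform bounds, as in section 2. Let $\chi:\mathbb R\to[0,1]$ be smooth, equal to $1$ on $(-\infty,1/4]$ and to $0$ on $[1/2,+\infty)$. The function
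$$\varphi_x=\chi(|z|/r_0)\,\log(|z|^2/r_0^2),$$
extended by $0$, satisfies $\varphi_x\le0$ and $i\partial\bar\partial\varphi_x\ge-C\omega$, with $C$ independent of $x$. By (i), $\varphi_x+Cu$ is plurisubharmonic on $X\smallsetminus K$, and it is at most $C$.

Let $F$ be a holomorphic map from the unit disc to $X\smallsetminus K$, with $F(0)=x$ and $F'(0)\ne0$. The function
$$t\longmapsto(\varphi_x+Cu)(F(t))-\log|t|^2$$
is subharmonic on the punctured disc and bounded near $0$. By the maximum principle it is at most $C$. Letting $t\to0$ gives $|F'(0)|_\omega^2\le r_0^2\,e^{C}$, which is (ii).

Suppose finally that $K$ lies in a Stein open set $U$. Take $\widetilde u\in C^\infty(X)$ equal to $u$ outside a compact subset of $U$. Lemma 4.1, applied to $i\partial\bar\partial\widetilde u$, yields $v\in C^\infty(X)$ such that $i\partial\bar\partial(\widetilde u+v)$ has at least $n-1\ge1$ positive eigenvalues everywhere. This is impossible at a maximum of $\widetilde u+v$, and (iii) follows. $\square$
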